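\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\Xb}{X_{\mathrm{b}}}
\newcommand{\gb}{g_{\mathrm{b}}}
\newcommand{\inn}[1]{\langle #1\rangle}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{hyp}{Hypothesis}
\renewcommand{\thehyp}{\Roman{hyp}}
\theoremstyle{definition}
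\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Degenerate perturbation theory for massless quantum fields
by induction on the boson number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a quantum mechanical system coupled linearly to a field of massless
bosons. Hasler and Lange showed that an eigenvalue of the uncoupled system
survives at small coupling if it is simple, or if a symmetry group acts
irreducibly on its eigenspace. They also showed that the eigenvalue and the
eigenvectors are analytic in the parameters of the model. We give a short,
self-contained proof of their theorem, for ground states and resonances alike.
It uses no renormalization group, no infrared cutoff and no decomposition into
energy scales. Instead, one resolvent bound is propagated by induction on the
number of bosons, by means of a maximum principle which follows from the
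pull-through formula. The proof also covers the endpoint of the infrared
condition.
\end{abstract}

\section{Introduction}

This paper concerns models in which an atom or a molecule interacts linearly
with a quantized field of massless bosons. Examples are generalized spin-boson
models and models of non-relativistic qed in the dipole approximation. Ground
states of such systems exist under general assumptions \cite{Ger00,GLL01}.
Resonances are described by eigenvalues of a complex dilated Hamiltonian.

One would like to know that these eigenvalues and their eigenvectors are
analytic in the coupling constant and in other parameters, such as the
positions of the nuclei. Since bosons can have arbitrarily small energy, the
eigenvalues lie at a threshold of the continuous spectrum, and regular
perturbation theory does not apply.

Griesemer and Hasler \cite{GH09} proved analyticity for non-degenerate ground
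states. They used the operator theoretic renormalization group of
\cite{BFS98,BCFS03}. The same method was applied to the spin-boson model
without infrared regularization in \cite{HH11}. A variant based on a sequence
of smooth Feshbach maps was used for resonances in \cite{BFFS15}. A second
approach is Pizzo's multiscale analysis \cite{Piz03,BBP17}, with which
Ballesteros, Deckert and H\"anle \cite{BDH19} obtained analyticity of the
ground state and the resonance of the spin-boson model. Both approaches work
through an infinite sequence of energy scales. For special models, analyticity
of the ground state energy has also been derived from cluster expansions
\cite{Abd11,AH12}.

Hasler and Lange \cite{HL22} extended the result of \cite{GH09} to resonances,
and to degenerate eigenvalues whose degeneracy is protected by a symmetry. Their
proof uses the full renormalization analysis, including the contraction
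estimate for Wick ordered integral kernels from \cite{BCFS03} and the control of
the spectral parameter from \cite{GH09}.

We give an elementary proof of the main theorem of \cite{HL22}. The tools are
Neumann series, Riesz projections, the spectral theorem and basic complex
analysis. No result of the papers above is used. The infrared condition of
\cite{HL22} is $|k|^{-1-\mu}G\in L^2$ for some $\mu>0$, where $G$ is the
coupling function. Since we do not sum over scales, we can allow $\mu=0$.

The idea is as follows. Restrict the Hamiltonian to states with at most $N$
bosons, and subtract a number $e_{N-n}$ in the $n$-boson sector. Call the result
$L_N$. With this choice of indices, pulling an annihilation operator through
$L_N$ produces $L_{N-1}$:
\[
 a(k)L_N=(L_{N-1}+|k|)\,a(k)+gG(k).
\]
Suppose that $\|(L_{N-1}+r)^{-1}\|\le C/r$ for all $r>0$, in a weighted
supremum norm. The identity then controls all components of $(L_N+r)^{-1}\phi$
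other than the vacuum component, \emph{with the same constant} $C$. The vacuum
component solves an equation involving a small bounded perturbation of the
atomic Hamiltonian. We choose $e_N$ to be the isolated eigenvalue of this
perturbed operator, and the induction closes. The numbers $e_N$ converge to the
desired eigenvalue.

Several ingredients are borrowed. The use of Schur's lemma to keep the
eigenvalue from splitting is the idea of \cite{HL22}. Bounds on boson wave
functions by the pull-through formula go back at least to Fr\"ohlich
\cite{Fro73}. Boson number cutoffs were used in \cite{HS95}, for example. Energy
counterterms which depend on the Fock sector in the above way are known in
physics from light-front Tamm--Dancoff calculations \cite{PHW90,KMS08}. Our norm
is modeled on Ruelle's norm for the Kirkwood--Salzburg equations \cite{Rue69}.
To our knowledge, the maximum principle (Lemma~\ref{lem:max}) and the induction
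built on it are new.

The paper is organized as follows. Section~\ref{sec:model} contains the model
and the theorem. Section~\ref{sec:sym} treats the symmetries and the
perturbation theory of the atom. The norm is defined in
Section~\ref{sec:banach}, and the maximum principle is proved in
Section~\ref{sec:trunc}. We carry out the induction in Section~\ref{sec:iter}
and pass to the limit in Section~\ref{sec:proof}. Appendix~\ref{app:dom}
identifies the domain of the Hamiltonian.

\section{Model and Statement of Results}\label{sec:model}

Let $\HH_\at$ be a separable Hilbert space, and let $\FF$ be the symmetric Fock
space over $\hh=L^2(\R^3\times\Z_2)$, with vacuum $\Omega$. A vector in
$\HH=\HH_\at\otimes\FF$ is a sequence $\psi=(\psi_n)_{n\ge0}$ of symmetric
$\HH_\at$-valued functions $\psi_n(k_1,\dots,k_n)$ with
$\sum_n\|\psi_n\|^2<\infty$. We identify $v\in\HH_\at$ with $v\otimes\Omega$.
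Put $\omega(k)=|k|$. The field energy $\Hf$ multiplies $\psi_n$ by
$\sum_j\omega(k_j)$. For $G\in L^2(\R^3\times\Z_2;\LL(\HH_\at))$ let
\begin{align*}
 &[a(k)\psi]_n=\sqrt{n+1}\,\psi_{n+1}(k,\cdot),\qquad
 a(G)=\int G(k)^*a(k)\,dk,\\
 &[a^*(G)\psi]_n(k_1,\dots,k_n)=\frac1{\sqrt n}\sum_{j=1}^n
 G(k_j)\psi_{n-1}(k_1,\dots,\widehat{k_j},\dots,k_n),
\end{align*}
where the hat marks an omitted variable. We also set
\[
 \|G\|_\mu^2=\int |k|^{-2-2\mu}\|G(k)\|^2\,dk .
\]

Let $X\subset\C^\nu$ be open, and let $H_\at(s)$, $s\in X$, be closed, densely
defined operators in $\HH_\at$. For $g\in\C$ the Hamiltonian is
\[
 H_g(s)=H_\at(s)+\Hf+gW(s),\qquad W(s)=a(G_{1,\bar s})+a^*(G_{2,s}),
\]
understood as the closure of this operator on $D(H_\at(s))\otimes D(\Hf)$.
We often omit $s$ and write $G_1=G_{1,\bar s}$ and $G_2=G_{2,s}$.

\begin{hyp}\label{H1}
The maps $s\mapsto G_{1,\bar s}(\cdot)^*$ and $s\mapsto G_{2,s}$ from $X$ to
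$L^2(\R^3\times\Z_2;\LL(\HH_\at))$ are bounded and analytic. For some
$\mu\ge0$, the norms $\|G_{1,\bar s}\|_\mu$ and $\|G_{2,s}\|_\mu$ are bounded
on $X$.
\end{hyp}

Splitting the integral at $|k|=1$ shows that the hypothesis then holds with
$\mu=0$. This is the only case we use.

A \textbf{symmetry} of an operator $T$ is either a unitary $S$ with $STS^*=T$,
or an antiunitary $S$ with $STS^*=T^*$.

\begin{hyp}\label{H2}
\mbox{}
\begin{itemize}
\item[(i)] $H_\at(s)$ is an analytic family in the sense of Kato.
\item[(ii)] For some $s_0\in X$, the number $E_\at(s_0)$ is an isolated point of
$\sigma(H_\at(s_0))$. The range $V$ of its Riesz projection has finite
dimension $d$ and equals $\ker(H_\at(s_0)-E_\at(s_0))$.
\item[(iii)] If $d>1$, there is a group $\Sy$ of common symmetries of
$H_\at(s)\otimes1$, $\Hf$ and $W(s)$, $s\in X$. Its elements have the form
$S_1\otimes S_2$, where $S_2$ fixes $\Omega$ and leaves the one-boson subspace
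invariant. The set $\Sy_1$ of first factors acts irreducibly on $V$. That is,
it leaves $V$ invariant, but no subspace of $V$ other than $\{0\}$ and $V$.
\end{itemize}
\end{hyp}

For $d=1$ we put $\Sy=\{1\}$. From (i) we need only that the set of $(s,z)$ with
$z\notin\sigma(H_\at(s))$ is open and that the resolvent is analytic on it
\cite[Theorem XII.7]{RS4}. For $s$ near $s_0$, let $P_\at(s)$ be the Riesz
projection of $H_\at(s)$ for a small circle around $E_\at(s_0)$. By
Lemma~\ref{lem:schur} below, which uses only Hypothesis~\ref{H2}, $H_\at(s)$
acts on $\ran P_\at(s)$ as a scalar $E_\at(s)$. This scalar is continuous in
$s$.

\begin{hyp}\label{H3}
There is a neighborhood $\UU$ of $(s_0,E_\at(s_0))$ such that
\[
 \sup_{(s,z)\in\UU}\ \sup_{q\ge0}\
 (q+1)\big\|(H_\at(s)-z+q)^{-1}(1-P_\at(s))\big\|<\infty,
\]
where the inverse is taken in $\ran(1-P_\at(s))$.
\end{hyp}

The last hypothesis is needed only for the statements about ground states. We
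write $X^*=\{\bar s:s\in X\}$.

\begin{hyp}\label{H4}
We have $X=X^*$, and $G_{1,s}=G_{2,s}$ and $H_\at(s)^*=H_\at(\bar s)$ for
$s\in X$. Moreover, $s_0$ is real and $E_\at(s_0)=\inf\sigma(H_\at(s_0))$.
\end{hyp}

\begin{theorem}\label{thm:main}
Assume Hypotheses~\ref{H1}, \ref{H2} and \ref{H3}. There are a neighborhood
$\Xb\subset X$ of $s_0$ and a constant $\gb>0$ such that, for $s\in\Xb$ and
$|g|\le\gb$, the operator $H_g(s)$ has an eigenvalue $E_g(s)$ with $d$ linearly
independent eigenvectors $\psi_{g,1}(s),\dots,\psi_{g,d}(s)$, and the following
holds.
\begin{itemize}
\item[(i)] $E_g(s)$ and $\psi_{g,j}(s)$ are jointly analytic in $(s,g)$.
\item[(ii)] There are $\varphi_{\at,j}(s)\in\ran P_\at(s)$ such that, uniformly
in $s\in\Xb$,
\[
 E_g(s)=E_\at(s)+O(|g|^2),\qquad
 \psi_{g,j}(s)=\varphi_{\at,j}(s)\otimes\Omega+O(|g|).
\]
\end{itemize}
If Hypothesis~\ref{H4} holds as well, then $\Xb=\Xb^*$, and for real $g$
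\begin{itemize}
\item[(iii)] $E_g(s)=\inf\sigma(H_g(s))$ for $s\in\Xb\cap\R^\nu$,
\item[(iv)] $\overline{E_g(s)}=E_g(\bar s)$ for $s\in\Xb$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains the main theorem of \cite{HL22} and its
corollary on analyticity in $g$. Our hypotheses are weaker: \cite{HL22} requires
$\mu>0$, and that each $S_2$ commute with dilations. In this generality the
condition $\|G\|_0<\infty$ cannot be dropped, since for $\HH_\at=\C$ and real
$g\ne0$ it is necessary for the existence of a ground state \cite{Der03}. The
last section of \cite{HL22} also contains a separate abstract theorem on the
renormalization map, which we do not address.
\end{remark}

Hypotheses~\ref{H1}--\ref{H3} are assumed from now on.

\section{Symmetry Considerations}\label{sec:sym}

We call an operator in $\HH_\at$ \textbf{invariant} if every element of $\Sy_1$
is a symmetry of it. Thus $H_\at(s)$ is invariant. Taking adjoints and
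conjugating by an antiunitary are both antilinear operations. Hence the bounded
invariant operators form a norm closed \emph{complex} vector space. This space
contains the resolvents of every closed invariant operator.

\begin{lemma}\label{lem:schur}
Let $A$ be closed and invariant, and let $p$ be its Riesz projection for some
circle in its resolvent set. If $\|p-P_\at(s_0)\|<1$, then $A$ acts on $\ran p$
as a scalar.
\end{lemma}

\begin{proof}
Let $\pi$ be the orthogonal projection onto $V$. It commutes with $\Sy_1$. If
$T$ is bounded and invariant, then the real and imaginary parts of $\pi T|_V$
commute with $\Sy_1$. Their eigenspaces are therefore $\Sy_1$-invariant, and so
$\pi T|_V$ is a scalar.

Since $\|p-P_\at(s_0)\|<1$, the rank of $p$ is $d$ and $\pi p|_V$ is invertible.
Hence $pV=\ran p$, and $\pi$ is injective on $\ran p$. Let $\lambda$ be an
eigenvalue of $A$ on $\ran p$. The operator $T=(A-\lambda)p$ has rank less than
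$d$. It is invariant, being a contour integral of multiples of resolvents. So
the scalar $\pi T|_V$ is zero, and it follows that $(A-\lambda)pV=\{0\}$.
\end{proof}

The next lemma is ordinary perturbation theory of an isolated eigenvalue.

\begin{lemma}\label{lem:atom}
There are an open polydisc $\Xb$ centered at $s_0$, constants $\delta>0$ and
$K\ge1$, and analytic functions $p(s,\Sigma)\in\LL(\HH_\at)$ and
$\lambda(s,\Sigma)\in\C$ of $s\in\Xb$ and $\Sigma\in\LL(\HH_\at)$,
$\|\Sigma\|<2\delta$, with the following properties.
\begin{itemize}
\item[(a)] $p(s,0)=P_\at(s)$, $\lambda(s,0)=E_\at(s)$ and
$\|p(s,\Sigma)-P_\at(s_0)\|\le1/2$. On $\|\Sigma\|\le\delta$, both functions are
Lipschitz in $\Sigma$ with constant $K$.
\item[(b)] If $\Sigma$ is invariant, then $(H_\at(s)+\Sigma)p=\lambda p$ and
\begin{equation}\label{eq:atom}
 \big\|(H_\at(s)+\Sigma-\lambda(s,\Sigma)+r)^{-1}\big\|\le K/r
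 \qquad\text{for all }r>0 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Write $E_*=E_\at(s_0)$. Choose $\epsilon\in(0,1)$, and then $\Xb$, so small that
for $s\in\Xb$ the following holds: $(s,z)\in\UU$ whenever $|z-E_*|\le\epsilon$;
$|E_\at(s)-E_*|\le\epsilon/2$; and $\|P_\at(s)-P_\at(s_0)\|\le1/4$. Let
\[
 \Lambda=\{\zeta=z-q:\ |z-E_*|\le\epsilon,\ q\ge0,\ |\zeta-E_*|\ge\epsilon\}.
\]
For $\zeta=z-q\in\Lambda$ we have $|\zeta-E_*|\le q+1$ and
$|\zeta-E_*|\le2|\zeta-E_\at(s)|$. Treating the ranges of $1-P_\at(s)$ and
$P_\at(s)$ separately, we obtain from Hypothesis~\ref{H3} a constant $M$ with
$\|(H_\at(s)-\zeta)^{-1}\|\le M/|\zeta-E_*|$ on $\Lambda$. Let
$A=H_\at(s)+\Sigma$ with $\|\Sigma\|<2\delta\le\epsilon/(2M)$. A Neumann series
gives
\begin{equation}\label{eq:Ares}
 \|(A-\zeta)^{-1}\|\le 2M/|\zeta-E_*|,\qquad\zeta\in\Lambda .
\end{equation}
Let $p$ be the Riesz projection of $A$ for the circle $|\zeta-E_*|=\epsilon$.
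Both $p$ and $Ap$ are contour integrals, and so they are bounded analytic
functions of $(s,\Sigma)$. For small $\delta$ we have
$\|p-P_\at(s_0)\|\le1/2$. Fix a unit vector $v\in V$ and put
$\lambda=\inn{v,Apv}/\inn{v,pv}$. This function is bounded and analytic too.
Now (a) follows from Cauchy's estimate, for $K$ large enough.

If $\Sigma$ is invariant, then $Ap=\lambda p$ by Lemma~\ref{lem:schur}. Hence
$|\lambda-E_*|<\epsilon$, and $(\zeta-\lambda)(A-\zeta)^{-1}$ extends
analytically to the disc $|\zeta-E_*|\le\epsilon$. By \eqref{eq:Ares} its norm
is at most $4M$ on $\Lambda$, which contains the boundary of the disc. The same
bound therefore holds in the disc. Take $\zeta=\lambda-r$ and $K\ge4M$.
\end{proof}

The symmetries in $\Sy$ are not assumed to preserve the boson number. They can
be replaced by symmetries that do. We write $\Gamma(u)=\bigoplus_nu^{\otimes n}$.

\begin{lemma}\label{lem:gamma}
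Let $S_1\otimes S_2\in\Sy$, let $u$ be the restriction of $S_2$ to $\hh$, and put
$S=S_1\otimes\Gamma(u)$. Then $S$ commutes with $\Hf$, and on vectors with
finitely many bosons
\[
 Sa^*(G_j)S^*=a^*(G_{j'}),\qquad Sa(G_j)S^*=a(G_{j'}),\qquad j=1,2 .
\]
Here $j'=j$ in the unitary case and $j'=3-j$ in the antiunitary case.
\end{lemma}

\begin{proof}
Since $\Sy$ is a group, $u$ maps $\hh$ onto $\hh$. It commutes with $\omega$, so
$S$ commutes with $\Hf$. Regard $G_j$ as a map from $\HH_\at$ to
$\HH_\at\otimes\hh$. Then $Wv=G_2v$ and $W^*v=G_1v$ for $v\in\HH_\at$. As
$S_1\otimes S_2$ is a symmetry of $W$, this gives
$(S_1\otimes u)G_j=G_{j'}S_1$. For an $n$-boson vector $\Phi\in\FF$, the vector
$a^*(G_j)(v\otimes\Phi)$ is the symmetrization of
$\sqrt{n+1}\,(G_jv)\otimes\Phi$. The first identity follows, and the second is
its adjoint.
\end{proof}

\section{Banach Space of States}\label{sec:banach}

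We first choose a weight $f$ which dominates the coupling functions for all $s$.
Shrink $\Xb$ to a polydisc of radius $\rho$ such that the closed polydisc of
radius $2\rho$ lies in $X$. Let $\sum_\alpha G^{(\alpha)}(s-s_0)^\alpha$ be the
Taylor series of either map in Hypothesis~\ref{H1}. Cauchy's estimate gives
\[
 \|(1+\omega^{-1})G^{(\alpha)}\|_{L^2}\le\mathrm{const}\,(2\rho)^{-|\alpha|}.
\]
(Apply it with the bounded weight $\min\{1+\omega^{-1},m\}$ and let
$m\to\infty$.) Hence
$(1+\omega(k)^{-1})\sum_\alpha\rho^{|\alpha|}\|G^{(\alpha)}(k)\|$ is square
integrable. Fix a strictly positive $f\in\hh$ which dominates this function for
both maps. After multiplying the $G_j$ by a positive constant and dividing $g$
by it, we may assume that, for every $s\in\Xb$,
\begin{equation}\label{eq:f}
 \int f(k)^2\,dk=1,\qquad
 \|G_j(k)\|\le\min\{1,\omega(k)\}\,f(k)\quad\text{a.e.}
\end{equation}

Let $\HH_N\subset\HH$ be the subspace with at most $N$ bosons, and let $\Pi_N$ be
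the orthogonal projection onto it. Let $\BB_N$ be the Banach space of all
$\psi\in\HH_N$ for which
\[
 \|\psi\|_f=\max_{0\le n\le N}\ \esssup_{k_1,\dots,k_n}
 \frac{\sqrt{n!}\,\|\psi_n(k_1,\dots,k_n)\|}{f(k_1)\cdots f(k_n)}
\]
is finite. It is dense in $\HH_N$, because $f>0$. The corresponding operator
norm is also denoted by $\|\cdot\|_f$. We write $\psi=\psi_0+\psi_+$, and
$\HH_N^+$ and $\BB_N^+$ for the subspaces on which $\psi_0=0$. By definition,
\begin{equation}\label{eq:rec}
 \|\psi\|_f=\max\{\|\psi_0\|,\|\psi_+\|_f\},\qquad
 \|\psi_+\|_f=\esssup_k\frac{\|a(k)\psi\|_f}{f(k)} .
\end{equation}
Integrating, and using $\sum_{n\ge1}1/n!<2$, we find
\begin{equation}\label{eq:emb}
 \|\psi_n\|\le\frac{\|\psi\|_f}{\sqrt{n!}},\qquad
 \|\psi\|\le2\|\psi\|_f,\qquad
 |\inn{\chi,\psi_+}|\le2\|\chi\|_f\|\psi\|_f .
\end{equation}

For $r>0$ let $Q(r)$ be the operator which multiplies $\psi_n$ by
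$(H_\at-E_\at+r+\sum_j\omega(k_j))^{-1}$. It is the inverse of $H_0-E_\at+r$;
see Appendix~\ref{app:dom}.

\begin{lemma}\label{lem:ops}
The operators $\Pi_NW$ and $\Pi_NW^*$ are bounded on $\BB_N$, and
$\|Q(r)\|_f,\|Q(r)^*\|_f\le K/r$. Moreover, $\Pi_NW$ and $Q(r)$ are analytic
functions of $s\in\Xb$ with values in $\LL(\BB_N)$.
\end{lemma}

\begin{proof}
If $\|G(k)\|\le f(k)$, the definitions give $\|a(G)\|_f\le1$ and
$\|\Pi_Na^*(G)\|_f\le N$. This applies to $G_1$ and $G_2$. It also applies to
$\rho^{|\alpha|}G^{(\alpha)}$ and its adjoint, so the Taylor series of $\Pi_NW$
converges in $\LL(\BB_N)$. The bounds on $Q(r)$ and $Q(r)^*$ are \eqref{eq:atom}
with $\Sigma=0$. Finally, the analytic functions
$s\mapsto(H_\at(s)-E_\at(s)+q)^{-1}$ are bounded uniformly in $q\ge r$. By
Cauchy's estimate their Taylor series converge uniformly in $q\ge r$.
\end{proof}

If $B$ is bounded both on $\HH_N$ and on $\BB_N$, we regard $H_0+B$ also as an
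operator in $\BB_N$, with domain
$\{\psi\in\BB_N\cap D(H_0):H_0\psi\in\BB_N\}$. By Lemma~\ref{lem:ops},
$H_0+B+r$ is invertible for large $r$. Its inverse is then given by the same
Neumann series in both spaces. The same convention and the same remark apply to
$H_0^*+B$, and to the subspaces $\HH_N^+$ and $\BB_N^+$.

\section{The Truncated Hamiltonians}\label{sec:trunc}

Put $C=4K$ and $\eta=C|g|$. Fix $\gb>0$ so small that
\begin{equation}\label{eq:small}
 \eta^2\le\delta,\qquad 4K\eta^2\le1\qquad\text{for }|g|<2\gb .
\end{equation}
In particular $|g|\le\eta\le1/2$. From now on $(s,g)$ lies in
$Y=\Xb\times\{|g|<2\gb\}$.

Given numbers $e_0,\dots,e_N$, define the operator $L_N$ in $\HH_N$ by
\[
 [L_N\psi]_n=[H_g\psi]_n-e_{N-n}\psi_n,\qquad0\le n\le N .
\]
Its Hilbert space adjoint $L_N^*$ has the same form, with
$(H_\at,G_1,G_2,g,e_j)$ replaced by $(H_\at^*,G_2,G_1,\bar g,\bar e_j)$. We
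shall choose the $e_j$ so that the following holds for every $N$.
\begin{itemize}
\item[$(\mathrm A_N)$] For all $r>0$, the operators $L_N+r$ and $L_N^*+r$ are
invertible in $\BB_N$, and
\[
 \|(L_N+r)^{-1}\|_f\le C/r,\qquad\|(L_N^*+r)^{-1}\|_f\le C/r .
\]
\end{itemize}

For $N\ge1$ we decompose $\HH_N=\HH_\at\oplus\HH_N^+$ and write
\[
 L_N=\begin{pmatrix}H_\at-e_N&b\\ c&M_N\end{pmatrix},\qquad
 b\psi=g\int G_1(k)^*\psi_1(k)\,dk,\qquad cv=g\,a^*(G_2)v .
\]
Note that $M_N$ involves only $e_0,\dots,e_{N-1}$. By \eqref{eq:f}, $c$ and $b^*$
map $\HH_\at$ boundedly into $\BB_N^+$, and $\|b\psi\|\le|g|\,\|\psi\|_f$.

The next lemma is the only infrared estimate in the proof.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $N\ge1$ and assume $(\mathrm A_{N-1})$. Let $r>0$ and $v\in\HH_\at$, let
$\psi$ be in the domain of $M_N$ in $\BB_N^+$, and put $\phi=cv+(M_N+r)\psi$.
Then
\[
 \|\psi\|_f\le\max\Big\{\frac Cr\|\phi\|_f,\ \eta\|v\|\Big\}.
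\]
The same holds with $(M_N^*,b^*)$ in place of $(M_N,c)$.
\end{lemma}

\begin{proof}
Put $u_0=v$, $u_n=\sqrt{n!}\,\psi_n$ for $1\le n\le N$, and $u_{N+1}=0$. For
$1\le n\le N$,
\begin{align*}
 \sqrt{n!}\,\phi_n(k_1,\dots,k_n)
 ={}&\Big(H_\at-e_{N-n}+r+\sum_{j=1}^n\omega(k_j)\Big)u_n(k_1,\dots,k_n)\\
 &+g\sum_{j=1}^nG_2(k_j)u_{n-1}(k_1,\dots,\widehat{k_j},\dots,k_n)\\
 &+g\int G_1(k')^*u_{n+1}(k_1,\dots,k_n,k')\,dk' .
\end{align*}
Fix $k_1=k$ and separate the term $j=1$ in both sums. Since
$N-n=(N-1)-(n-1)$, we obtain the pull-through formula
\[
 a(k)\phi=\big(L_{N-1}+r+\omega(k)\big)a(k)\psi+gG_2(k)\Pi_{N-1}(v+\psi)
\]
for a.e.\ $k$. Here $a(k)\psi$ lies in the domain of $L_{N-1}$ in $\BB_{N-1}$,
because $H_0a(k)\psi=a(k)H_0\psi-\omega(k)a(k)\psi$. Now $(\mathrm A_{N-1})$,
\eqref{eq:f} and \eqref{eq:rec} give
\begin{align*}
 \frac{\|a(k)\psi\|_f}{f(k)}
 &\le\frac{C}{r+\omega(k)}\Big(\|\phi\|_f+|g|\,\omega(k)\|v+\psi\|_f\Big)\\
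 &=\frac r{r+\omega(k)}\cdot\frac Cr\|\phi\|_f
   +\frac{\omega(k)}{r+\omega(k)}\cdot\eta\|v+\psi\|_f .
\end{align*}
The right side is a convex combination. Hence, by \eqref{eq:rec},
\[
 \|\psi\|_f\le\max\Big\{\frac Cr\|\phi\|_f,\ \eta\|v\|,\ \eta\|\psi\|_f\Big\}.
\]
Since $\eta<1$, the last entry can be dropped. The proof for the adjoint is
identical.
\end{proof}

\section{Iteration in the Boson Number}\label{sec:iter}

We now choose the numbers $e_N$, and then show that they converge.

\begin{proposition}\label{prop:ind}
There are analytic functions $\Sigma_N:Y\to\LL(\HH_\at)$, $N\ge0$, whose values
are invariant and satisfy $\|\Sigma_N\|\le\eta^2$, such that $(\mathrm A_N)$
holds for all $N$ with $e_N=\lambda(s,\Sigma_N)$.
\end{proposition}

\begin{proof}
Put $\Sigma_0=0$. Then $L_0=H_\at-E_\at$, and $(\mathrm A_0)$ follows from
\eqref{eq:atom}. Let $N\ge1$, and suppose that $\Sigma_0,\dots,\Sigma_{N-1}$ have
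been constructed and that $(\mathrm A_{N-1})$ holds.

\medskip\noindent\underline{Step 1}: Inversion of $M_N+r$.

The operator $M_N+r$ is invertible in $\BB_N^+$ for large $r$. Whenever it is
invertible and $r>0$, Lemma~\ref{lem:max} with $v=0$ bounds the inverse by $C/r$.
Then $M_N+r'$ is invertible for $|r'-r|<r/C$. By repeating this we see that
$R_N(r)=(M_N+r)^{-1}$ exists for all $r>0$. So does
$\widetilde R_N(r)=(M_N^*+r)^{-1}$, and
\begin{equation}\label{eq:dual}
 \inn{\chi,R_N(r)\phi}=\inn{\widetilde R_N(r)\chi,\phi},
 \qquad\chi,\phi\in\BB_N^+ .
\end{equation}
Lemma~\ref{lem:max} with $\phi=0$ gives bounds which are uniform in $r$:
\begin{equation}\label{eq:Rc}
 \|R_N(r)cv\|_f\le\eta\|v\|,\qquad\|\widetilde R_N(r)b^*v\|_f\le\eta\|v\| .
\end{equation}
By \eqref{eq:dual} and \eqref{eq:emb}, the second of these implies
\begin{equation}\label{eq:bR}
 \|bR_N(r)\phi\|\le2\eta\|\phi\|_f,\qquad\phi\in\BB_N^+ .
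\end{equation}
Write $M_N+r=H_0-E_\at+1+B$. By Lemma~\ref{lem:ops}, $B\in\LL(\BB_N^+)$ is
analytic in $(s,g,r)$. Therefore $R_N(r)=Q(1)(1+BQ(1))^{-1}$ is analytic in
$(s,g)$ and real analytic in $r$.

\medskip\noindent\underline{Step 2}: Definition of $\Sigma_N$.

Let $\Sigma_N(r)=-bR_N(r)c$. By \eqref{eq:Rc},
$\|\Sigma_N(r)\|\le|g|\eta\le\eta^2$. The resolvent identity, \eqref{eq:Rc} and
\eqref{eq:bR} give
\begin{equation}\label{eq:lip}
 \|\Sigma_N(r)-\Sigma_N(r')\|=|r-r'|\,\|bR_N(r)R_N(r')c\|\le2\eta^2|r-r'| .
\end{equation}
Hence the limit $\Sigma_N=\lim_{r\downarrow0}\Sigma_N(r)$ exists uniformly on
$Y$. It is analytic, and $\|\Sigma_N\|\le\eta^2$.

To prove invariance, take $S=S_1\otimes\Gamma(u)$ as in Lemma~\ref{lem:gamma}. It
preserves each $n$-boson sector. Conjugation by $S$ therefore fixes $(b,M_N,c)$
if $S$ is unitary, and maps it to $(c^*,M_N^*,b^*)$ if $S$ is antiunitary. For
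large $r$, the operator $R_N(r)$ is the restriction of the Hilbert space
resolvent, and so $\Sigma_N(r)$ is invariant. By real analyticity this extends
to all $r>0$, and hence to $\Sigma_N$. We put $e_N=\lambda(s,\Sigma_N)$.

\medskip\noindent\underline{Step 3}: Proof of $(\mathrm A_N)$.

Consider the Schur complement
\[
 F_N(r)=H_\at+\Sigma_N(r)-e_N+r .
\]
By \eqref{eq:lip} and \eqref{eq:small}, it differs from $H_\at+\Sigma_N-e_N+r$ by
an operator of norm at most $2\eta^2r\le r/(2K)$. So \eqref{eq:atom} shows that
$F_N(r)$ is invertible and $\|F_N(r)^{-1}\|\le2K/r$. For $\phi\in\BB_N$, the
equation $(L_N+r)\psi=\phi$ in $\BB_N$ is equivalent to
\begin{equation}\label{eq:block}
 F_N(r)\psi_0=\phi_0-bR_N(r)\phi_+,\qquad\psi_+=R_N(r)(\phi_+-c\psi_0).
\end{equation}
It therefore has exactly one solution. By \eqref{eq:bR},
\[
 \|\psi_0\|\le\frac{2K}r(1+2\eta)\|\phi\|_f\le\frac Cr\|\phi\|_f .
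\]
Lemma~\ref{lem:max} with $v=\psi_0$ gives the same bound for $\|\psi_+\|_f$.
Thus $\|(L_N+r)^{-1}\|_f\le C/r$. By \eqref{eq:dual}, the Schur complement of
$L_N^*+r$ is $F_N(r)^*$, and \eqref{eq:bR} holds also for
$c^*\widetilde R_N(r)$. So the same argument applies to $L_N^*+r$.
\end{proof}

We keep the notation $R_N(r)$, $\widetilde R_N(r)$, $\Sigma_N(r)$ and $F_N(r)$ of
this proof.

\begin{lemma}\label{lem:conv}
The limit $\Sigma_\infty=\lim_{N\to\infty}\Sigma_N$ exists in norm at every point
of $Y$.
\end{lemma}

\begin{proof}
Put $\Delta_N=\|\Sigma_N-\Sigma_{N-1}\|$. By Lemma~\ref{lem:atom}(a),
$|e_N-e_{N-1}|\le K\Delta_N$. Let $N\ge2$, let $v,w\in\HH_\at$ be unit vectors,
and put $\psi=R_N(r)cv$ and $\chi=\widetilde R_{N-1}(r)b^*w$. Then
\begin{align*}
 \inn{w,\Sigma_N(r)v}&=-\inn{b^*w,\psi}=-\inn{\chi,(M_{N-1}+r)\Pi_{N-1}\psi},\\
 \inn{w,\Sigma_{N-1}(r)v}&=-\inn{\chi,cv}=-\inn{\chi,(M_N+r)\psi}.
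\end{align*}
The first line minus the second equals
\[
 g\inn{\chi_{N-1},[a(G_1)\psi]_{N-1}}
 -\sum_{n=1}^{N-1}(e_{N-n}-e_{N-n-1})\inn{\chi_n,\psi_n}.
\]
We estimate this with \eqref{eq:emb}, \eqref{eq:Rc} and $\|a(G_1)\|_f\le1$, and
let $r\downarrow0$. The result is
\[
 \Delta_N\le\frac{\eta^2}{(N-1)!}+K\eta^2\sum_{n=1}^{N-1}\frac{\Delta_{N-n}}{n!} .
\]
This also holds for $N=1$. Summing over $N\le m$ and using \eqref{eq:small}, we
get $\sum_{N\le m}\Delta_N\le3\eta^2+\frac12\sum_{N\le m}\Delta_N$. Hence
$\sum_N\Delta_N\le6\eta^2$.
\end{proof}

\section{Analyticity of Eigenvalues and Eigenvectors}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\mbox{}

\medskip\noindent\underline{Step 1}: The eigenvalue.

Put $E_g(s)=\lambda(s,\Sigma_\infty)=\lim_Ne_N$. This is a pointwise limit of
uniformly bounded analytic functions, so it is analytic on $Y$. By
Lemma~\ref{lem:atom}(a), $|E_g(s)-E_\at(s)|\le K\eta^2$.

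\medskip\noindent\underline{Step 2}: The eigenvectors.

Let $v_1,\dots,v_d$ be an orthonormal basis of $V$. Fix $j$, and for $N\ge1$ put
\[
 r_N=1/N,\qquad w_N=p(s,\Sigma_N)v_j,\qquad\Psi^N=w_N-R_N(r_N)cw_N .
\]
The vectors $\Psi^N$ are analytic on $Y$, and
$\|\Psi^N\|_f\le\|w_N\|\le2$ by \eqref{eq:Rc}. By \eqref{eq:block} and
Lemma~\ref{lem:atom}(b),
\[
 (L_N+r_N)\Psi^N=F_N(r_N)w_N=\big(r_N+\Sigma_N(r_N)-\Sigma_N\big)w_N .
\]
So $\|L_N\Psi^N\|\to0$ by \eqref{eq:lip}. By the definition of $L_N$,
\[
 (H_g-E_g)\Psi^N=L_N\Psi^N+\sum_{n=0}^N(e_{N-n}-E_g)\Psi^N_n+g\,a^*(G_2)\Psi^N_N .
\]
Since $\|\Psi^N_n\|\le2/\sqrt{n!}$, the sum tends to zero by dominated
convergence, and the last term has norm at most $2\sqrt{(N+1)/N!}$. Hence
$\|(H_g-E_g)\Psi^N\|\to0$ at every point of $Y$.

The $\Psi^N$ are uniformly bounded in $\HH$. Apply Montel's theorem to their
coefficients in an orthonormal basis and pass to a diagonal subsequence. This
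subsequence converges weakly at every point of $Y$. The limit $\psi_{g,j}(s)$ is
bounded and weakly analytic, and hence analytic. The graph of the closed
operator $H_g(s)$ is weakly closed, and therefore
\[
 H_g(s)\psi_{g,j}(s)=E_g(s)\psi_{g,j}(s).
\]

The vacuum component of $\psi_{g,j}(s)$ is $p(s,\Sigma_\infty)v_j$. By
Lemma~\ref{lem:atom}(a), $p(s,\Sigma_\infty)$ is injective on $V$. So the $d$
eigenvectors are linearly independent. The same lemma, together with
\eqref{eq:emb} and \eqref{eq:Rc}, gives
\[
 \|\psi_{g,j}(s)-P_\at(s)v_j\otimes\Omega\|\le K\eta^2+4\eta .
\]
This proves (i) and (ii).

\medskip\noindent\underline{Step 3}: The ground state.

Assume Hypothesis~\ref{H4}. The polydisc $\Xb$ has a real center, so
$\Xb=\Xb^*$. Let $s$ and $g$ be real. Then $H_g$ is self-adjoint, $b^*=c$, and
$e_0$ is real. If $e_0,\dots,e_{N-1}$ are real, then $M_N=M_N^*$. In that case
$\Sigma_N$ is self-adjoint by \eqref{eq:dual}, and the eigenvalue $e_N$ of
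$H_\at+\Sigma_N$ is real. So all $e_N$ are real, and all $L_N$ are self-adjoint.
In particular $E_g(s)$ is real for real $s$, and (iv) follows from the identity
theorem.

We claim that $L_N\ge0$. Let $r>0$, and let $P$ be the spectral projection of
$L_N+r$ for the interval $[-r/(2C),r/(2C)]$. Let $\phi\in\BB_N$. By
$(\mathrm A_N)$, for every $m$ we can write $\phi=(L_N+r)^m\phi^{(m)}$ with
$\|\phi^{(m)}\|_f\le(C/r)^m\|\phi\|_f$. Hence
\[
 \|P\phi\|\le\Big(\frac r{2C}\Big)^m\|\phi^{(m)}\|\le2^{1-m}\|\phi\|_f .
\]
Since $m$ is arbitrary and $\BB_N$ is dense, $P=0$. Thus $-r\notin\sigma(L_N)$,
which proves the claim.

For $\psi\in D(H_0)$ with finitely many bosons we now have
\[
 \inn{\psi,(H_g-E_g)\psi}=\lim_{N\to\infty}\inn{\psi,L_N\psi}\ge0 .
\]
Such vectors form a core, so $H_g\ge E_g$. Since $E_g$ is an eigenvalue, (iii)
follows.
\end{proof}

\appendix

\section{Domain of the Hamiltonian}\label{app:dom}

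Fix $s\in\Xb$. Let $T$ be the operator which multiplies $\psi_n$ by
$H_\at+\sum_j\omega(k_j)$, on its maximal domain in $\HH$. By \eqref{eq:atom}
with $\Sigma=0$,
\[
 \|Q(r)\|\le K/r,\qquad\|\Hf Q(r)\|\le K .
\]
So $T-E_\at+r$ has the bounded inverse $Q(r)$, the operator $T$ is closed, and
$\Hf$ is $T$-bounded. Taking the adjoint of $Q(r)$ shows that $T^*$ is the
maximal multiplication operator by $H_\at^*+\sum_j\omega(k_j)$.

The algebraic tensor product $D(H_\at)\otimes D(\Hf)$ is a core for $T$. Indeed,
for $\psi\in D(T)$ the vectors $1_{\Hf\le m}\psi$ converge to $\psi$ in graph
norm as $m\to\infty$. For fixed $m$, choose finite rank orthogonal projections
$P_l$ in $\FF$ which increase to $1_{\Hf\le m}$. Then $(1\otimes P_l)\psi$ lies
in the algebraic tensor product and converges to $1_{\Hf\le m}\psi$ in graph
norm. Hence $H_0=T$. Since $\Pi_N$ commutes with $T$, the vectors in $D(H_0)$
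with finitely many bosons form a core as well.

Finally, we use the standard consequence of the Cauchy--Schwarz inequality
\[
 \|a(G)\psi\|,\ \|a^*(G)\psi\|
 \le\|(1+\omega^{-1})^{1/2}G\|_{L^2}\,\|(\Hf+1)^{1/2}\psi\| .
\]
It shows that $W$ is infinitesimally bounded with respect to $\Hf$, and hence
with respect to $H_0$. Therefore $H_g$ is closed on $D(H_0)$ and has the same
cores as $H_0$. Under Hypothesis~\ref{H4} it is self-adjoint for real $s$ and
$g$, by the Kato--Rellich theorem.

\end{document}
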